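\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem*{mainthm}{Main theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\III}{{\rm III}}

\begin{document}

\title[Minimal norm and the weak relative Dixmier property]{A minimal norm proof of the weak relative Dixmier property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L10}

\begin{abstract}
We give an elementary proof of Marrakchi's theorem that the weak relative Dixmier property holds whenever there is a faithful normal conditional expectation onto the subalgebra. The point is that the classical minimal norm argument for finite subalgebras also works for subalgebras of type $\III$.
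\end{abstract}

\maketitle

\section{Introduction}

For an inclusion of von Neumann algebras $N \subset M$ and $x \in M$, write $K_N(x)$ for the weak$^*$ closed convex hull of the conjugates $uxu^*$, $u \in \U(N)$. The \emph{weak relative Dixmier property}, introduced by Popa \cite[Definition 1.1]{Po99}, asks that each $K_N(x)$ contain an element commuting with $N$. Some hypothesis is needed for this: when $M=\B(H)$, the property characterizes amenability of $N$ \cite{Sc63, Co76}.

There is one classical situation where it is easy to prove. If $N$ centralizes a faithful normal state $\varphi$ on $M$, then conjugation by $\U(N)$ preserves the norm $\|y\|_\varphi=\varphi(y^*y)^{1/2}$, so it fixes the unique element of minimal norm in $K_N(x)$ \cite[Lemma 1.2]{Po99}. Popa suggested that a faithful normal conditional expectation should be enough \cite[Remark 1.5]{Po99}, and Marrakchi confirmed this in \cite{Ma19}. We give a short proof of his theorem, with no countability assumption.

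\begin{mainthm}[Marrakchi]
Let $E : M \rightarrow N$ be a faithful normal conditional expectation onto a von Neumann subalgebra. Then $K_N(x) \cap N' \neq \emptyset$ for every $x \in M$.
\end{mainthm}

The semifinite case was known before \cite{Ma19}, and the problem is to treat type $\III$. Marrakchi disintegrates $N$ into factors and uses discrete decompositions when they exist. In type $\III_1$, he uses an irreducible AFD subfactor, the Connes--St\o rmer transitivity theorem and minimal idempotents in compact convex semigroups. Zhou \cite{Zh26} recently gave a simpler proof. For $N$ properly infinite with separable predual, he uses modular theory to construct a state preserving map $x \mapsto \sum_k y_kxy_k^*$ whose coefficients generate $N$. He shows that its fixed point space is $N' \cap M$, and then passes from maps of this form to unitary averages by an amplification and a unitary dilation.

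Our observation is that no averaging map has to be constructed. If $N$ is of type $\III$ and $\varphi=\varphi \circ E$ is a faithful normal state, then \emph{the element $y \in K_N(x)$ of minimal norm $\|y\|_\varphi$ already commutes with $N$}, although this norm is not invariant. Indeed, by minimality, $a=E(y^*y)$ satisfies $\varphi(uau^*) \geq \varphi(a)$ for all $u \in \U(N)$. In Section 2 we see, by exchanging two projections, that this forces $a$ to be central. The norm is therefore constant on the orbit of $y$, which is all that the classical argument needs. Section 3 gives the details and obtains the general case by a routine passage to corners. We use only textbook facts on projections, traces and the type decomposition, for which we refer to \cite[Chapters 6 and 8]{KR86}. In particular, we need no modular theory and no reduction to factors or to separable preduals.

\section{Passive functionals}

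\begin{df}
Let $N$ be a von Neumann algebra and $a=a^* \in N$. A positive functional $\varphi$ on $N$ is \emph{passive} for $a$ if $\varphi(uau^*) \geq \varphi(a)$ for all $u \in \U(N)$.
\end{df}

This is the notion of Pusz and Woronowicz \cite{PW78} in the case of a bounded Hamiltonian $a$.

\begin{example} \label{example}
A trace is passive for every $a$. A faithful normal state $\mathrm{Tr}(\rho \, \cdot)$ on $\B(\ell^2)$ is passive for $1-p$, where $p$ is the rank one projection onto an eigenvector for the largest eigenvalue of $\rho$.
\end{example}

In type $\III$, faithful normal functionals give only trivial examples. This is in the spirit of classical results on Dixmier averaging inside a properly infinite algebra (compare \cite{Ha72}), and we prove it directly.

Recall two facts on a nonzero projection $p$ in a $\sigma$-finite algebra of type $\III$. It majorizes an infinite sequence of mutually orthogonal projections equivalent to $p$, and every projection under its central support is equivalent to a subprojection of $p$ \cite[Lemma 6.3.3 and Theorem 6.3.4]{KR86}.

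\begin{lem} \label{passive}
Let $N$ be a von Neumann algebra of type $\III$ and $a=a^* \in N$. If some faithful normal positive functional $\varphi$ on $N$ is passive for $a$, then $a$ is central.
\end{lem}
\begin{proof}
We show that $p=1_{(-\infty,t]}(a)$ is central for each $t \in \R$. Replacing $a$ by $a-t$, we may assume that $t=0$, and we may also assume that $p \neq 0$. Let $z$ be the central support of $p$ and put $q=z-p$. The projection $q$ commutes with $a$ and lies under $1_{(0,\infty)}(a)$, so $aq$ is positive with support $q$. We must prove that $q=0$.

Since $\varphi$ is faithful, $N$ is $\sigma$-finite. The two facts above give partial isometries $v_n \in N$, $n \geq 1$, such that $v_n^*v_n=q$ and the projections $p_n=v_nv_n^* \leq p$ are mutually orthogonal. As $p_nq=0$, the element
$$ u_n=v_n+v_n^*+1-q-p_n $$
is a self-adjoint unitary. Let $(H,\xi)$ be the GNS representation of $\varphi$. Since $\|v_n^*\xi\|=\|p_n\xi\| \to 0$, we have
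$$ \| u_n\xi-(1-q)\xi-v_n\xi \| \to 0, $$
and therefore
$$ \varphi(u_nau_n^*)=\varphi(a(1-q))+2 \operatorname{Re} \langle v_n\xi, a(1-q)\xi \rangle+\langle av_n\xi,v_n\xi \rangle+o(1). $$
The vectors $v_n\xi$ are bounded and mutually orthogonal, so the second term on the right tends to $0$. They belong to $pH$, so the third term is at most $0$. By passivity, the left hand side is at least $\varphi(a)$. Hence $\varphi(a) \leq \varphi(a(1-q))$, that is, $\varphi(aq) \leq 0$. Faithfulness gives $aq=0$, and so $q=0$.
\end{proof}

\section{The weak relative Dixmier property}

Throughout this section, $E : M \rightarrow N$ is a faithful normal conditional expectation. A subset $K \subset M$ is \emph{$N$-invariant} if $uKu^*=K$ for all $u \in \U(N)$. The next lemma is the minimal norm argument.

\begin{lem} \label{minimal}
Suppose that $N$ is $\sigma$-finite and that $N=N_1 \oplus N_2$, with $N_1$ finite and $N_2$ of type $\III$ (either summand may be zero). Then every nonempty weak$^*$ compact convex $N$-invariant set $K \subset M$ contains an element commuting with $N$.
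\end{lem}
\begin{proof}
Choose a faithful normal state on $N$ which is tracial on $N_1$, and compose it with $E$ to get a faithful normal state $\varphi=\varphi \circ E$ on $M$. The GNS map $M \rightarrow L^2(M,\varphi)$ is injective and weak$^*$-weak continuous, so it identifies $K$ with a closed convex subset of a Hilbert space. Let $y$ be the unique element of $K$ which minimizes $\|\cdot\|_\varphi$, and put $a=E(y^*y)=a_1 \oplus a_2$. Since $E$ is $N$-bimodular,
\begin{equation} \label{norm}
\|uyu^*\|_\varphi^2=\varphi(E(uy^*yu^*))=\varphi(uau^*) \quad \text{for all } u \in \U(N).
\end{equation}
As $uyu^* \in K$, the minimality of $y$ shows that $\varphi|_N$ is passive for $a$. Taking $u$ of the form $1 \oplus w$, we see that $\varphi|_{N_2}$ is passive for $a_2$. Thus $a_2$ is central by Lemma \ref{passive}. Since $\varphi$ is tracial on $N_1$, it follows that $\varphi(uau^*)=\varphi(a)$ for all $u \in \U(N)$. Now \eqref{norm} reads $\|uyu^*\|_\varphi=\|y\|_\varphi$, and uniqueness gives $uyu^*=y$.
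\end{proof}

By Example \ref{example}, passivity does not force the equality $\varphi(uau^*)=\varphi(a)$ in an infinite semifinite algebra. However, every von Neumann algebra is exhausted by corners to which Lemma \ref{minimal} applies.

\begin{proof}[Proof of the main theorem]
Let $c$ be the central projection of $N$ such that $Nc$ is semifinite and $N(1-c)$ is of type $\III$. Let $\mathcal{P}$ be the set of nonzero $\sigma$-finite projections $e \in N$ such that $ec$ is finite. This set is upward directed. Indeed, the join of two finite projections is finite \cite[Theorem 6.3.8]{KR86}, while the $\sigma$-finite projections are the supports of normal positive functionals, and $s(\omega) \vee s(\omega')=s(\omega+\omega')$. Moreover, every nonzero projection of $N$ majorizes an element of $\mathcal{P}$. So the net $(e)_{e \in \mathcal{P}}$ increases strongly to $1$.

Let $x \in M$ and $K=K_N(x)$. For $e \in \mathcal{P}$, consider the weak$^*$ compact set
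$$ K_e=\{ y \in K \mid eye \text{ commutes with } eNe \}. $$
The algebra $eNe$ is $\sigma$-finite and is the direct sum of a finite algebra and a type $\III$ algebra, and $E$ restricts to a faithful normal conditional expectation $eMe \rightarrow eNe$. The weak$^*$ compact convex set $eKe$ is $eNe$-invariant, because each $w \in \U(eNe)$ extends to the unitary $w+1-e$ of $N$. Lemma \ref{minimal}, applied to $eKe$, shows that $K_e \neq \emptyset$.

If $e \leq f$, then $K_f \subset K_e$, as one sees by compressing the commutation relation by $e$. By compactness, there is an element $y \in \bigcap_{e \in \mathcal{P}} K_e$. For $b \in N$ and $e \leq f$ in $\mathcal{P}$, we have $[fyf,ebe]=0$. Letting first $f \to 1$ and then $e \to 1$, we obtain $[y,b]=0$. Hence $y \in K_N(x) \cap N'$.
\end{proof}

\begin{rem}
The same proof gives Isono's extension \cite[Theorem A]{Is25} of the main theorem. Let $T$ be a faithful normal semifinite operator valued weight from $M$ to $N$, and suppose that $T(x^*x) \leq C1$ for some constant $C$. This holds in particular if $x \geq 0$ and $T(x)$ is bounded. We claim that $K_N(x) \cap N' \neq \emptyset$.

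For $\omega \in N_*^+$, the normal weight $\omega \circ T$ is a supremum of normal positive functionals \cite{Ha75}, so $y \mapsto \omega(T(y^*y))$ is convex and weak$^*$ lower semicontinuous. Hence $T(y^*y) \leq C1$ on $K_N(x)$. The same bound holds on $eK_N(x)e$ for $e \in \mathcal{P}$, since $T(ey^*eye) \leq eT(y^*y)e$. It is therefore enough to prove Lemma \ref{minimal}, with $T$ in place of $E$, for a set $K$ on which this bound holds. There $\varphi$ is now a faithful normal weight. The function $y \mapsto \varphi(y^*y)$ is finite, lower semicontinuous and, by the parallelogram law, strictly convex on $K$. So it has a unique minimizer $y$, and the rest of the proof applies unchanged to $a=T(y^*y) \in N$.
\end{rem}

\begin{thebibliography}{PW78}

\bibitem[Co76]{Co76} A. Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem[Ha75]{Ha75} U. Haagerup, \emph{Normal weights on $W^*$-algebras}, J. Funct. Anal. \textbf{19} (1975), 302--317.

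\bibitem[Ha72]{Ha72} H. Halpern, \emph{Essential central spectrum and range for elements of a von Neumann algebra}, Pacific J. Math. \textbf{43} (1972), 349--380.

\bibitem[Is25]{Is25} Y. Isono, \emph{Weak relative Dixmier property and Popa's intertwining technique for type $\III$ subfactors}, arXiv:2508.17592.

\bibitem[KR86]{KR86} R. V. Kadison and J. R. Ringrose, \emph{Fundamentals of the theory of operator algebras. Vol. II}, Academic Press, 1986.

\bibitem[Ma19]{Ma19} A. Marrakchi, \emph{On the weak relative Dixmier property}, arXiv:1907.00615.

\bibitem[Po99]{Po99} S. Popa, \emph{The relative Dixmier property for inclusions of von Neumann algebras of finite index}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{32} (1999), 743--767.

\bibitem[PW78]{PW78} W. Pusz and S. L. Woronowicz, \emph{Passive states and KMS states for general quantum systems}, Comm. Math. Phys. \textbf{58} (1978), 273--290.

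\bibitem[Sc63]{Sc63} J. Schwartz, \emph{Two finite, non-hyperfinite, non-isomorphic factors}, Comm. Pure Appl. Math. \textbf{16} (1963), 19--26.

\bibitem[Zh26]{Zh26} S. Zhou, \emph{A Poisson boundary solution to Connes' bicentralizer conjecture and Kadison's problem on MASA}, arXiv:2611.24787.

\end{thebibliography}

\end{document}
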